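\documentclass[12pt,leqno]{article}
\usepackage{a4,amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Translation along trajectories for the Rayleigh wave equation:\\
forced periodic solutions and the failure of Levinson's principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The periodic problem for the Rayleigh (van der Pol) wave equation
$u_{tt}-u_{xx}+\alpha u_t^3-\beta u_t=f(t,x)$ on an interval of length $l$, with arbitrary $\alpha,\beta>0$, is considered. It is proved that a $T$-periodic solution exists for every continuous $T$-periodic force if and only if $T/l$ is rational. The existence part holds for any dissipative polynomial damping and requires neither smallness nor monotonicity. The nonexistence part gives a classical evolution equation whose operator of translation along trajectories is Lipschitz, has a bounded absorbing set and has no fixed point. Consequences for the fixed point index and for transmission lines are discussed.
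\end{abstract}

\section{Introduction}

The subject of this paper is the periodic problem
$$
\left\{\begin{array}{l}
u_{tt}-u_{xx}+\alpha u_t^3-\beta u_t=f(t,x),\quad t\in\R,\ 0<x<l,\\
u(t,0)=u(t,l)=0,\qquad u(t+T,x)=u(t,x),
\end{array}\right.\leqno{(R_f)}
$$
where $\alpha,\beta>0$ and $f$ is continuous and $T$-periodic in $t$. The equation is the distributed version of the van der Pol oscillator. It models the galloping of overhead cables (\cite{My}) and electric lines with negative resistance. It is {\em dissipative}: every trajectory enters a fixed ball of the energy space and stays there.

A dissipative $T$-periodic ordinary differential equation has a $T$-periodic solution. This principle goes back to Levinson (\cite{Le}). It was proved for compact translation operators by Browder (\cite{Br}) and for condensing ones by Nussbaum (\cite{Nu}) and Hale--Lopes (\cite{HL}). For equations $\dot u=-Au+F(t,u)$ with a noncompact semigroup, \'Cwiszewski and Kokocki (\cite{CK}) obtained a Krasnosel'skii type formula and a continuation principle when $F$ is a $k$-set contraction and $k$ is less than the decay rate $\omega$ of the semigroup. In their application to transmission lines, the linear damping has to dominate the Lipschitz constant of the nonlinearity. The other classical tool is monotonicity: by a theorem of Prodi (\cite{Pr}, see also \cite{Li}), $(R_f)$ is solvable for all $T$ and $f$ if $\beta\leq0$. Neither tool applies when $\beta>0$. The results known to us in this case are perturbative (see \cite{Ve}) or concern the unforced equation (\cite{KK}, \cite{ChK}, \cite{Ha}). Thus it is natural to ask whether dissipativity alone produces periodic solutions of such equations.

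We show that the answer depends on the arithmetic of the period: {\em $(R_f)$ has a solution for every continuous $T$-periodic $f$ if and only if $T/l$ is rational.} In particular, Levinson's principle is false for the Rayleigh equation, whatever the values of $\alpha,\beta>0$.

Both halves start from the fact that a wave travelling along a characteristic feels the waves it crosses only through averages. If $T/l$ is rational, the characteristics are closed. We then select a periodic solution on each of them, continuously with respect to the averages, and apply the Schauder theorem. If $T/l$ is irrational, a periodic solution is an invariant graph of a family of increasing maps over an ergodic rotation, and the boundary condition forces this graph to have mean zero. We construct a force for which every invariant graph stays, most of the time, near a single nonzero value. The mechanism is that of non-smooth saddle-node bifurcations in quasiperiodically forced systems (\cite{He}, \cite{Ja}), and the induction over scales follows the spirit of that theory, although none of its theorems is used.

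Section 2 contains the characteristic form of the equation and a priori bounds. Section 3 deals with rational $T/l$. In Section 4 the problem with irrational $T/l$ is reduced, by averaging, to a scalar recurrence. The nonexistence theorem is proved in Section 5, and Section 6 collects the consequences.

\section{Characteristics and a priori bounds}

Rescaling $t$ and $x$ by the same factor, we assume in Sections 2--5 that $l=1/2$. Consider the equation
$$
u_{tt}-u_{xx}+h(t,x,u_t)=0,\qquad u(t,0)=u(t,l)=0,\leqno{(P_h)}
$$
under the following hypothesis.

\medskip
\noindent{\bf (H)} \parbox[t]{125mm}{$h(t,x,v)=\alpha v^d+\sum_{j=0}^{d-1}h_j(t,x)v^j$, where $\alpha>0$, $d\geq3$ is odd and the $h_j$ are bounded Borel functions, $T$-periodic in $t$.}

\medskip
\noindent By a {\em solution} we mean a distributional solution such that $(u,u_t)$ is locally bounded with values in $E:=H^1_0(0,l)\times L^2(0,l)$ and $u_t\in L^{d+1}$ on bounded time intervals. In this section $C$ denotes constants depending only on $T$, $d$, $\alpha$ and a bound for the $h_j$.

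Let $\T:=\R/\Z$. Extend $u$ to an odd function of $x\in\T$ and extend $h$ so that $h(t,-x,-v)=-h(t,x,v)$. Put $w:=(u_t+u_x)/2$ and, for $\theta\in\T$,
$$
z(t,\theta):=w(t,\theta-t),\qquad \check z(t,\theta):=z(t,2t-\theta),\qquad v:=z-\check z.
$$
Then $v(t,\theta)=u_t(t,\theta-t)$ and $(P_h)$ becomes
\be\label{char}
\partial_tz=-\tfrac12H,\qquad H(t,\theta):=h(t,\theta-t,v(t,\theta)).
\ee
The lines $\theta=\mathrm{const}$ will be called {\em rays}; $z$ is absolutely continuous on almost every ray. The reflection $\theta\mapsto2t-\theta$ exchanges $z$ and $\check z$ and changes the signs of $v$ and $H$. Hence $\int_\T z\dd\theta$ is constant for any solution of (\ref{char}), and
\be\label{entropy}
\frac{\mathrm d}{\mathrm dt}\int_\T\Psi(z)\dd\theta=-\frac14\int_\T\bigl(\Psi'(z)-\Psi'(\check z)\bigr)H\dd\theta
\ee
for convex Lipschitz $\Psi$. Since $vH$ is integrable, a truncation extends (\ref{entropy}) to convex $\Psi$ with Lipschitz derivative.

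Equation (\ref{char}) is unchanged when a constant is added to $z$. Its solutions with mean zero correspond exactly to the solutions of $(P_h)$, through $u(t,x)=\int_{-x}^xw(t,\xi)\dd\xi$, and $u$ is $T$-periodic if and only if
\be\label{per}
z(t+T,\theta+T)=z(t,\theta).
\ee

\begin{Prop}\label{basic} Assume {\rm (H)}.\\
{\rm (i)} For any $y\in L^2(\T)$ there is a unique solution of {\rm(\ref{char})} on $[0,\infty)$ with $z(0,\cdot)=y$. Any two solutions satisfy $\|z_1(t)-z_2(t)\|_{L^2}\leq e^{Ct}\|y_1-y_2\|_{L^2}$, and $\|z(t)\|_{L^\infty}\leq\|y\|_{L^\infty}+Ct$.\\
{\rm (ii)} All solutions of $(P_h)$ starting in a given bounded subset of $E$ satisfy $\|(u,u_t)\|_E\leq C$ after a common finite time.
\end{Prop}
{\bf Proof.} (i) The $L^2$ estimate, and with it uniqueness, follows from $\partial_vh\geq-C$ and (\ref{entropy}) written for $z_1-z_2$. Let $y$ be bounded. If $h$ is made independent of $|v|$ for large $|v|$, the problem becomes globally Lipschitz and has a solution. Since $h\,\mathrm{sgn}\,v\geq-C$, the computation (\ref{entropy}) shows that $\int_\T(\pm z-\|y\|_{L^\infty}-Ct)_+^2\dd\theta$ does not increase. This gives the $L^\infty$ estimate and removes the modification. For general $y$ we approximate by bounded data and use the $L^2$ estimate together with the bound for $v$ in $L^{d+1}$ given by (\ref{entropy}) with $\Psi(z)=z^2$.

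(ii) The energy $\mathcal E:=\frac12\int_0^l(u_t^2+u_x^2)\dd x$ satisfies $\mathcal E'=-\int u_th\dd x\leq C-\frac\alpha2\int|u_t|^{d+1}\dd x$. Suppose that $\mathcal E(t+1)\geq\mathcal E(t)-1$. Then the integral of $|u_t|^{d+1}$ over $[t,t+1]\times[0,l]$ is at most $C$, and so is the oscillation of $\mathcal E$ on $[t,t+1]$. Testing $(P_h)$ with $u$ times a fixed cut-off function in time, and using $|u|\leq C\sqrt{\mathcal E}$, we get $\mathcal E(t)\leq C(1+\sqrt{\mathcal E(t)})$, i.e. $\mathcal E(t)\leq C$. Thus, above a fixed level, the energy drops by at least $1$ in each unit of time. Since $\mathcal E'\leq C$, the assertion follows. \hfill$\square$

\medskip
In particular, the operator $\Phi_T:E\to E$ of translation along trajectories of $(P_h)$ is well defined and Lipschitz, and it has a bounded absorbing set.

We also need a pointwise bound, for a slightly larger class than that of periodic solutions. For $0<L\leq\infty$ let $\pi_L$ be the nearest point projection of $\R$ onto $[-L,L]$. We call $z$ an {\em $L$-clipped solution} if it satisfies (\ref{per}), solves (\ref{char}) on every interval $[nT,(n+1)T)$, and $z(nT,\theta)=\pi_L(z(nT-,\theta))$. For $L=\infty$ these are the periodic solutions. Put
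$$
\Omega:=[0,T)\times\T,\qquad \bar z:=\int_\T z(0,\theta)\dd\theta,\qquad Z(\theta):=\sup_{0\leq t<T}|z(t,\theta)-\bar z|.
$$

\begin{Prop}\label{apriori}
Any $L$-clipped solution satisfies, with $C$ independent of $L$,\\
{\rm (i)} $\|Z\|_{L^1}\leq C\iint_\Omega(|v|+|H|)$;\\
{\rm (ii)} $\|Z\|_{L^\infty}\leq C$.
\end{Prop}
{\bf Proof.} (i) The map $(t,\theta)\mapsto(\theta,2t-\theta)$ is a bijection of $[-\frac12,0)\times\T$ onto $\T^2$ with Jacobian $2$. If $\theta'=2t-\theta$, then, since $\pi_L$ is nonexpansive,
$$
|z(0,\theta)-z(0,\theta')|\leq|v(t,\theta)|+\int_{-1/2}^0\bigl(|H(\tau,\theta)|+|H(\tau,\theta')|\bigr)\dd\tau.
$$
Integration over $\T^2$ bounds $\|z(0)-\bar z\|_{L^1}$. As $|\bar z|\leq L$, clipping moves every value towards $\bar z$. Finally, $Z\leq|z(0)-\bar z|+\int_0^T|H|\dd t$.

(ii) By (\ref{entropy}) with $\Psi(z)=z^2$ we have $\iint_\Omega vH\leq0$. Hence $\iint_\Omega|v|^{d+1}\leq C$ and $\|Z\|_{L^1}\leq C$. We now use an iteration of De Giorgi type. Write $\xi:=z-\bar z$, $\check\xi:=\check z-\bar z$ and $m(k):=|\{Z>k\}|$. Choose $v_0$ so that $h\,\mathrm{sgn}\,v\geq1$ for $|v|\geq v_0$, and let $k\geq v_0$. By (\ref{entropy}) with $\Psi=(\xi-k)_+$,
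$$
\iint_{\Omega_k}H\leq0,\qquad\mbox{where }\ \Omega_k:=\Omega\cap\{\xi>k\geq\check\xi\}.
$$
The part of $\Omega$ where both $\xi$ and $\check\xi$ exceed $k-v_0$ has measure at most $Cm(k-v_0)^2$. It contains the part of $\Omega_k$ where $v<v_0$, and there $|H|\leq C$. On the rest of $\Omega_k$ we have $H\geq1$. Therefore
$$
\iint_{\Omega_k}|H|+|\Omega\cap\{\xi>k\}|\leq Cm(k-v_0)^2.
$$
A point of $\Omega$ with $k<\xi\leq k+1$ lies in $\Omega_k$, or lies in the reflection of $\Omega_{k+1}$, or has $|v|\leq1$. So the integral of $|H|$ over these points is also at most $Cm(k-v_0)^2$.

If $\xi(t,\theta)>k+1$ for some $t\in[0,T)$, then during $[t-T,t]$ the function $\xi(\cdot,\theta)$ either stays above $k$ or climbs from $k$ to $k+1$, and jumps do not help it to climb. By the last two estimates, such $\theta$ form a set of measure at most $Cm(k-v_0)^2$. The same applies to $-\xi$, and so
$$
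m(k+1)\leq Cm(k-v_0)^2.
$$
Since $m(k)\leq C/k$, it follows that $m(k)\leq Ce^{-k}$ and $\|Z\|_{L^d}\leq C$. Thus $\int_0^T|\check\xi|^d\dd t\leq C$ on every ray. By (H) and the Young inequality, $\partial_t|\xi|\leq-|\xi|+C(1+|\check\xi|^d)$. Consequently
$$
Z(\theta)\leq|\xi(0,\theta)|+C,\qquad|\xi(0,\theta-T)|=|\xi(T,\theta)|\leq e^{-T}|\xi(0,\theta)|+C.
$$
With $C':=C/(1-e^{-T})$, the second inequality gives $\int(|\xi(0)|-C')_+\leq e^{-T}\int(|\xi(0)|-C')_+$. Hence $|\xi(0)|\leq C'$ a.e. \hfill$\square$

\section{Periods commensurable with the length}

\begin{Th}\label{exist}
If {\rm (H)} holds and $T/l$ is rational, then $(P_h)$ has a $T$-periodic solution, which is Lipschitz in $(t,x)$.
\end{Th}
Recall that a subset of $L^1(D)$ is {\em decomposable} if, together with $y_1$ and $y_2$, it contains $y_1\mathbf 1_M+y_2\mathbf 1_{D\setminus M}$ for every measurable $M\subset D$. We shall use the following selection theorem.
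\begin{Prop}\label{select}{\rm (Fryszkowski \cite{Fr})}
Let $\mathcal K$ be a compact metric space and $D$ a bounded interval. Any lower semicontinuous map from $\mathcal K$ to the nonempty closed decomposable subsets of $L^1(D)$ has a continuous selection.
\end{Prop}
{\bf Proof of Theorem \ref{exist}.} Fix a finite $L$ greater than the constant in Proposition \ref{apriori} (ii) and let $\mathcal B:=\{y\in L^2(\T)\mid |y|\leq L\}$.

\medskip
\noindent{\bf Step 1.} For $y\in\mathcal B$ let $z$ be the solution of (\ref{char}) starting from $y$, and put
$$
B^y(t,\theta):=\int_0^t(\check z,\check z^2,\ldots,\check z^d)(\tau,\theta)\dd\tau,\qquad(t,\theta)\in[0,T]\times\T.
$$
By Proposition \ref{basic}, $z$ and $\partial_tz$ are bounded uniformly in $y$. Since $\check z(\tau+\ell,\theta+2\ell)=z(\tau+\ell,2\tau-\theta)$, the functions $B^y$ are uniformly Lipschitz in both variables. So the closure $\mathcal K$ of $\{B^y\mid y\in\mathcal B\}$ in the uniform norm is compact. The map $y\mapsto B^y$ is continuous into $L^1$, and hence into $\mathcal K$.

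For $B=(B_1,\ldots,B_d)\in\mathcal K$ let $h_B(t,\theta,\zeta)$ be obtained by expanding $h(t,\theta-t,\zeta-b)$ in powers of $b$ and replacing $b^j$ with $\partial_tB_j(t,\theta)$. This is a polynomial in $\zeta$ with bounded measurable coefficients and leading term $\alpha\zeta^d$. Let $P_{B,\theta}:\R\to\R$ be the translation operator over $[0,T]$ for the scalar equation $\dot\zeta=-\frac12h_B(t,\theta,\zeta)$. It is real analytic, and it is bounded because $d\geq3$. It is measurable in $\theta$. For fixed $\theta$ it is continuous in $(B,\zeta)$, because uniform convergence in $\mathcal K$ implies weak$^*$ convergence of the coefficients. By construction,
\be\label{own}
z(T,\theta)=P_{B^y,\theta}(y(\theta))\quad\mbox{for a.e. }\theta.
\ee

\noindent{\bf Step 2.} We construct a continuous map $S:\mathcal K\to\mathcal B$ such that $y=S(B)$ solves
\be\label{cycle}
y(\theta-T)=\pi_LP_{B,\theta}(y(\theta))\quad\mbox{for a.e. }\theta.
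\ee
The rotation of $\T$ by $T$ has a finite order $q$, and $D:=[0,1/q)$ is a fundamental domain. For $\theta\in D$ let
$$
N_{B,\theta}:=(\pi_LP_{B,\theta-(q-1)T})\circ\cdots\circ(\pi_LP_{B,\theta}).
$$
This map has finitely many fixed points. Indeed, the points at which some $\pi_L$ acts nontrivially have finitely many images. The other fixed points are fixed points in $[-L,L]$ of a bounded analytic function on $\R$.

The function $\zeta-N_{B,\theta}(\zeta)$ is negative for $\zeta<-L$ and positive for $\zeta>L$. So the set $F(B,\theta)\subset[-L,L]$ of zeros at which it changes sign is finite and nonempty. It meets an open interval if and only if the function takes both signs at rational points of that interval. Therefore $F$ is measurable in $\theta$ and lower semicontinuous in $B$. The set $\mathcal F(B)\subset L^1(D)$ of measurable selections of $F(B,\cdot)$ is nonempty, closed and decomposable. Since
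$$
\mathrm{dist}(y,\mathcal F(B))=\int_D\mathrm{dist}(y(\theta),F(B,\theta))\dd\theta,
$$
dominated convergence shows that $\mathcal F$ is lower semicontinuous. Take a continuous selection, given by Proposition \ref{select}, and extend its values from $D$ to $\T$ by (\ref{cycle}). This is the required map $S$.

\medskip
\noindent{\bf Step 3.} The map $y\mapsto S(B^y)$ is continuous and sends the closed convex set $\mathcal B$ into its compact subset $S(\mathcal K)$. By the Schauder theorem it has a fixed point $y$. In view of (\ref{own}) and (\ref{cycle}), $y$ is the initial value of an $L$-clipped solution $z$. By the choice of $L$, the function $z(T-,\cdot)$ has oscillation less than $2L$, so $z(T-,\cdot)-\pi_Lz(T-,\cdot)$ does not change sign. Its integral is zero, because (\ref{char}) preserves the mean. Hence no clipping occurs, and $z-\bar z$ is a bounded solution of (\ref{char}), (\ref{per}) with mean zero. \hfill$\square$

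\section{Averaging along characteristics}

In this section and the next one $T$ is irrational. Multiplying $u$ by a constant, we write the damping in $(R_f)$ as $g(u_t)$, where $g(v)=2\eps(v^3-v)$. The number $\eps>0$ is fixed and need not be small. We create a small parameter $\delta$ by adding a fast vibration which almost cancels the negative damping, as is done in vibrational control (\cite{Me}).

\begin{Lem}\label{vibr}
For any $\delta\in(0,1)$ there is a smooth $T$-periodic $A:\R\to[-1,1]$ such that, for all $t$,\\
{\rm (A1)} $A(t+T/2)=-A(t)$ and $|A(t+1/2)-A(t)|\leq\delta^4$;\\
{\rm (A2)} $\int_t^{t+1}(1-A^2)\leq\delta^4$;\\
{\rm (A3)} all Fourier coefficients of $A$ have modulus at most $\delta^8$.
\end{Lem}
{\bf Proof.} If $n$ is a power of $2$, there are signs $\sigma_k$ with $|\sum_{k<n}\sigma_ke^{ik\xi}|\leq\sqrt{2n}$ for all real $\xi$ (the Rudin--Shapiro signs, \cite{Ru}). Let a function take these values on $n$ equal parts of $[0,\frac12)$ and change sign under the shift by $\frac12$. Its Fourier coefficients are at most $\sqrt{2/n}$ in modulus. Take $n$ large and mollify this function to get a smooth $A_0$ with $\int_0^1(1-A_0^2)\leq\delta^4/2$. Put $A(t):=A_0(kt/T)$, where $k$ is a large odd integer with $k/(2T)$ sufficiently close to an integer. Such $k$ exist because $T$ is irrational. \hfill$\square$

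\medskip
Let $\chi:\R\to[-1,1]$ be smooth and odd, with $\chi(x+\frac12)=-\chi(x)$ and $\chi=1$ on $[\delta^4,\frac12-\delta^4]$. Put
$$
a(t,x):=\sqrt{(1-\delta^2)/3}\,A(t)\chi(x),\qquad e:=3a^2-1+\delta^2,\qquad\Lambda:=1+\mathrm{Lip}\,a.
$$
The integral of $|e|$ along any ray over a unit of time is $O(\delta^4)$. The function $U(t,x):=\int_0^ta(\tau,x)\dd\tau$ is smooth, $T$-periodic and vanishes at $x=0$ and $x=\frac12$. Given a continuous $T$-periodic function $\phi$, put $\widetilde\phi(t,x):=\phi(t+x)-\phi(t-x)$ for $|x|\leq\frac12$ and
\be\label{force}
f:=U_{tt}-U_{xx}+g(a)+2\eps\delta^3\widetilde\phi.
\ee
This force is continuous on $\R\times[0,\frac12]$ and $T$-periodic. If $u$ solves $(R_f)$, then $u-U$ solves an equation of type $(P_h)$. The function $z$ associated with $u-U$ has mean zero and satisfies (\ref{per}) and
\be\label{dev}
\partial_tz=-\eps\bigl[v^3+3av^2+(e-\delta^2)v-\delta^3\widetilde\phi\,\bigr],
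\ee
the coefficients being taken at $(t,\theta-t)$.

\begin{Prop}\label{aver}
Let $\delta\to0$ along a sequence, and let $\phi=\phi_\delta$ be uniformly bounded, with $\int_0^T|\phi|\to0$. Suppose that for each $\delta$ the problem $(R_f)$ with the force {\rm(\ref{force})} has a solution. Then there are uniformly bounded measurable $T$-periodic functions $y=y_\delta$ and maps $P=P_\delta(s,p,\zeta)$, $T$-periodic in $s$, with the following properties.\\
{\rm (i)} $y(s+1)=P(s,\phi(s),y(s))$ for a.e. $s$.\\
{\rm (ii)} If $m_j:=\frac1T\int_0^Ty^j$ and $\eta:=\eps\delta^2$, then $m_1\to0$ and
$$
P(s,p,\zeta)=\zeta+\eta\bigl[-\zeta^3+(1-3m_2)\zeta+m_3+p+o(1)\bigr],
$$
where $o(1)$ tends to zero in $C^1$ on bounded sets of $(p,\zeta)$, uniformly in $s$.\\
{\rm (iii)} $|P(s,p,\zeta)-P(s',p,\zeta)|\leq C\Lambda|s-s'|$ on bounded sets of $(p,\zeta)$.
\end{Prop}
Here and below constants do not depend on $\delta$, and $P$ is defined on any given bounded set when $\delta$ is small. The polynomial in (ii) is the classical averaged nonlinearity of the Rayleigh equation (\cite{ChK}, \cite{Ha}). The main task is to show that the large term $3av^2$ does not contribute to it.

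\begin{Lem}\label{osc}
Let $y=y_\delta$ be uniformly bounded $T$-periodic functions such that $\|y(\cdot+1)-y\|_{L^\infty}\to0$. Then
$$
\int_{\tau_1}^{\tau_2}a(s+\tau,-\tau)\,y(s+2\tau)\dd\tau\to0
$$
uniformly for $s\in\R$ and $\tau_1,\tau_2\in[-\frac12,\frac12]$.
\end{Lem}
{\bf Proof.} Fix $\sigma=q-kT$, where $q,k\in\Z$ and $k$ is odd. Then $y(\cdot+\sigma)-y\to0$ and, by (A1), $A(\cdot+\sigma/2)+A\to0$ uniformly. So the shift of $\tau$ by $\sigma/2$ changes the sign of $A(s+\tau)y(s+2\tau)$, up to $o(1)$. The integral of this product over any interval of length at most $1$ is therefore $O(|\sigma|)+o(1)$. The number $|\sigma|$ can be arbitrarily small, and $\chi(-\tau)\to-\mathrm{sgn}\,\tau$ in $L^1(-\frac12,\frac12)$. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{aver}.}\\
{\bf Step 1.} By Proposition \ref{apriori} (ii), $z$ and $\partial_tz$ are uniformly bounded. We claim that
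\be\label{cubic}
\iint_\Omega av^3=O(\delta^4).
\ee
By symmetry it suffices to integrate over $0<x<\frac12$, and there $\chi$ may be replaced with $1$. In the coordinates $s=t+x$, $r=t-x$ we have $v=z(t,s)-z(t,r)$. Up to a set of measure $O(\ell)$, the domain is a union of $O(\ell^{-2})$ squares with side $\ell:=\delta^4$. On each square we freeze the first argument of $z$, with total error $O(\ell)$. Then $v^3$ becomes a sum of four products $F_1(s)F_2(r)$ of bounded functions. Expanding $A$ in a Fourier series and using (A3) and the Bessel inequality, we get on each square
$$
\Bigl|\iint A\Bigl(\frac{s+r}2\Bigr)F_1(s)F_2(r)\dd s\dd r\Bigr|\leq C\delta^8\|F_1\|_{L^2}\|F_2\|_{L^2}\leq C\delta^8\ell.
$$
Summation gives (\ref{cubic}).

Now the identity $\iint_\Omega vH=0$ yields $\iint_\Omega v^4\leq C\delta^4+C\iint_\Omega(\delta^2v^2+\delta^3|v|)$, so $\|v\|_{L^4(\Omega)}\leq C\delta$. Since $|H|\leq C(|v|+\delta^3)$, Proposition \ref{apriori} (i) gives
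\be\label{L1}
\|Z\|_{L^1}\leq C\delta.
\ee

\noindent{\bf Step 2.} We show that $M:=\|z\|_{L^\infty}\to0$. Choose a ray and a time translation for each $\delta$. Along a subsequence, the restrictions of $z$ to these rays converge locally uniformly to a bounded function $\zeta$ on $\R$. On these rays $\check z$ and $e$ tend to $0$ in $L^1_{loc}$, by (\ref{L1}) and the choice of $a$, while $a$ tends weakly to $0$ by Lemma \ref{osc} with $y=1$. So (\ref{dev}) gives $\dot\zeta=-\eps\zeta^3$. The only solution of this equation bounded on $\R$ is zero. Hence $M\to0$.

\medskip
\noindent{\bf Step 3.} Let $\varrho\geq\delta$ be any scale such that $\varrho\to0$ and $M/\varrho$ is bounded. For $s\in\R$ and $|\tau|\leq\frac12$ put
$$
y(s):=\varrho^{-1}z(s-\tfrac12,s),\qquad b_s(\tau):=\varrho^{-1}z(s+\tau,s+2\tau).
$$
Both are $T$-periodic in $s$. Let $P(s,p,\cdot)$ be the translation operator over $[-\frac12,\frac12]$ for
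\be\label{ray}
\begin{split}
\dot\zeta=-\eps\bigl[&3\varrho a(\zeta-b_s)^2+\varrho^2(\zeta-b_s)^3+(e-\delta^2)(\zeta-b_s)\\
&-\delta^3\varrho^{-1}(p-\phi(s+2\tau))\bigr],
\end{split}
\ee
where $a$ and $e$ are taken at $(s+\tau,-\tau)$. For a.e. $s$, the function $\varrho^{-1}z(s+\tau,s)$ solves (\ref{ray}) with $p=\phi(s)$. Therefore $y(s+1)=P(s,\phi(s),y(s))$.

Let $p$ and the initial value $\zeta_0$ range over a bounded set of {\em complex} numbers. By (\ref{ray}), $\zeta(\tau)=\zeta_0+O(\varrho)$. In particular, $z/\varrho$ changes by $O(\varrho)$ along a ray in bounded time, and so
\be\label{slow}
y(s+1)=y(s)+O(\varrho),\qquad b_s(\tau)=y(s+2\tau)+O(\varrho).
\ee
Lemma \ref{osc}, applied to $1$, $y$ and $y^2$, now improves the estimate to $\zeta(\tau)=\zeta_0+o(\varrho)$. The values $b_s(\tau)$ and $b_s(\tau+\frac12)$ are taken on the same ray, so they differ by $o(\varrho)$. On the other hand, the shift of $\tau$ by $\frac12$ changes the sign of $a(s+\tau,-\tau)$, up to $O(\delta^4)$. Hence the first term in (\ref{ray}) has integral $o(\varrho^2)$ over $[-\frac12,\frac12]$.

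For $s\in[0,T]$ we have $\int_{-1/2}^{1/2}b_s^j\dd\tau=\int_\T(z(0,\theta)/\varrho)^j\dd\theta+O(\varrho)$. By (\ref{slow}), the mean of the left-hand side over $s$ is $m_j+O(\varrho)$. Thus $\int b_s^j\dd\tau=m_j+O(\varrho)$ for all $s$, and $m_1=O(\varrho)$. Integrating (\ref{ray}), we obtain
\be\label{exp}
P(s,p,\zeta)=\zeta+\eps\varrho^2\Bigl[-\zeta^3-3m_2\zeta+m_3+\frac{\delta^2}{\varrho^2}\,\zeta+\frac{\delta^3}{\varrho^3}\,p+o(1)\Bigr].
\ee
Since $P$ is holomorphic in $(p,\zeta)$, the Cauchy estimates show that the remainder is small in $C^1$.

\medskip
\noindent{\bf Step 4.} Suppose that $M/\delta\to\infty$ along a subsequence and take $\varrho=M$. Then $\|y\|_{L^\infty}\to1$, and $m_2,m_3\to0$ by (\ref{L1}). So (\ref{exp}) gives
$$
\|y\|_{L^\infty}=\|y(\cdot+1)\|_{L^\infty}\leq\|y\|_{L^\infty}-\eps\varrho^2(1+o(1)),
$$
a contradiction. Hence we may take $\varrho=\delta$, which proves (i) and (ii).

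Finally, let $s'=s+2\ell$ and compare (\ref{ray}) at $(s',\tau-\ell)$ and at $(s,\tau)$. The values of $\phi$ agree, and those of $a$ and $e$ differ by $O(\Lambda|\ell|)$. Also $b_{s'}(\tau-\ell)-b_s(\tau)=O(|\ell|)$, because $|\partial_tz|\leq C\delta$. The Gronwall inequality gives (iii). \hfill$\square$

\section{Periods incommensurable with the length}

We come to the main result.
\begin{Th}\label{main}
Let $\alpha,\beta>0$ and let $T/l$ be irrational. Then there is a continuous $T$-periodic function $f:\R\times[0,l]\to\R$ for which $(R_f)$ has no solution.
\end{Th}
The function $\phi$ in (\ref{force}) will consist of rare pulses, whose shape is chosen in the next lemma. Let $\mathcal G$ be the set of polynomials $-\zeta^3+c_1\zeta+c_0$ with $c_1\leq1$ and all roots real. This set is compact and the roots lie in $[-2,2]$. It contains
$$
G_0(\zeta):=\zeta-\zeta^3\qquad\mbox{and}\qquad G_1(\zeta):=-(\zeta+\tfrac23)(\zeta-\tfrac13)^2.
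$$

\begin{Lem}\label{pulse}
There are $\tau_0>0$ and $\psi\in C^\infty([0,\tau_0])$ such that the translation operator $Q_G(\lambda,\cdot)$ over $[0,\tau_0]$ for $\dot\zeta=G(\zeta)+\lambda\psi(t)$ satisfies\\
{\rm (i)} $\frac12<\partial_\zeta Q_G<2$ and $\frac12<\partial_\lambda Q_G<2$ for $G\in\mathcal G$, $\lambda\in[0,1]$ and $|\zeta|\leq3$;\\
{\rm (ii)} $Q_{G_0}(1,-1)>0$ and $Q_{G_1}(1,-\frac23)<\frac13$.
\end{Lem}
{\bf Proof.} Take a smooth $\vartheta:[0,1]\to[0,\frac32]$ with $\vartheta(0)=0$ and $\vartheta(1)=1$ which equals $\frac32$ outside a set of small measure. Since $G_0(\frac12)>0>G_1(\frac56)$, we have
$$
\int_0^1G_0(-1+\vartheta)>0>\int_0^1G_1(-\tfrac23+\vartheta).
$$
Put $\psi(t):=\tau_0^{-1}\vartheta'(t/\tau_0)$. The substitution $\zeta=\xi+\lambda\vartheta(t/\tau_0)$ gives
$$
Q_G(\lambda,\zeta)=\zeta+\lambda+\tau_0\int_0^1G(\zeta+\lambda\vartheta)+O(\tau_0^2)
$$
in $C^1$, uniformly for $G\in\mathcal G$. It remains to take $\tau_0$ small. \hfill$\square$

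\medskip
\noindent{\bf Proof of Theorem \ref{main}.}\\
{\bf Step 1.} We define the force. We work on the circle $\R/T\Z$, on which $s\mapsto s+1$ is an ergodic rotation. For small $\delta$ put
$$
\eta:=\eps\delta^2,\qquad N:=\lceil1/\eta\rceil,\qquad J:=\lfloor\tau_0/\eta\rfloor,\qquad R_n:=N^{n+1}\quad(n\geq1).
$$
Let $r_{-1}:=1/\Lambda$. For $n=1,2,\ldots$ choose $r_{n-1}>0$ so small that
\be\label{radii}
r_{n-1}\leq4^{-R_n}r_{n-2}
\ee
and the arcs $I_{n-1}+j$, $0\leq j\leq R_n^2$, are pairwise disjoint, where $I_k:=[-r_k,r_k]$. Let $\lambda:I_0\to[0,1]$ be the even continuous function such that
$$
\lambda=0\ \mbox{ on }[r_0/2,r_0],\qquad\lambda(r_n)=1-2^{-n}\ \ (n\geq1),\qquad\lambda(0)=1,
$$
which is affine between consecutive nodes. Put
$$
\phi(s+j):=\lambda(s)\psi(j\eta)\quad\mbox{for }s\in I_0,\ 0\leq j<J,
$$
and $\phi:=0$ elsewhere. These functions are continuous and uniformly bounded, and $\int_0^T|\phi|\to0$ as $\delta\to0$. We shall prove that the force (\ref{force}) has the required property for all small $\delta$.

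We say that a {\em pulse starts} at each point of $\frac12I_0$. A point is {\em free}, or {\em $0$-safe}, if it lies in none of the arcs $\frac12I_0+j$, $1\leq j<J$. For $n\geq1$ it is {\em $n$-safe} if it lies in none of the arcs $I_{i-1}+j$ with $1\leq i\leq n$ and $|j|\leq R_i$. It is {\em safe} if it is $n$-safe for all $n$. The points which are not safe form a set of measure at most $T\sum_i3/R_i$, which tends to $0$ with $\delta$.

\medskip
\noindent{\bf Step 2.} Suppose that $(R_f)$ has solutions for a sequence $\delta\to0$, and let $y$ and $P$ be given by Proposition \ref{aver}. Null sets of the circle will be discarded together with their orbits. Passing to a subsequence, we may assume that the distributions of $y$ converge weakly to a probability measure $\mu$ with compact support and mean zero. Put
$$
G(\zeta):=-\zeta^3+\Bigl(1-3\int\xi^2\dd\mu(\xi)\Bigr)\zeta+\int\xi^3\dd\mu(\xi).
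$$
Then
\be\label{euler}
P(s,p,\zeta)=\zeta+\eta\,[G(\zeta)+p+o(1)]\quad\mbox{in }C^1.
\ee
If $W'=G$, then
$$
0=\frac1{\eta T}\int_0^T\bigl[W(y(s+1))-W(y(s))\bigr]\dd s\to\int G^2\dd\mu.
$$
So $\mu$ is carried by the roots of $G$. If $\mu$ is a point mass, then it sits at $0$ and $G=G_0$. Otherwise $G$ has at least two distinct real roots. In both cases $G\in\mathcal G$. Its roots $\zeta_1\leq\zeta_2\leq\zeta_3$ have sum zero, so $\zeta_1<0<\zeta_3$.

From now on $\gamma>0$ is a small number depending only on $G$, and $\delta$ is sufficiently small. By (\ref{euler}), $P$ is increasing in $\zeta$, and the following facts hold along the orbits of the rotation.

\medskip
\noindent(a) If a pulse starts at $s$, then $y(s+J)=Q_s(\lambda(s),y(s))$, where $Q_s(\lambda,\cdot)$ is the composition of the maps $P(s+j,\lambda\psi(j\eta),\cdot)$, $0\leq j<J$. By the convergence of the Euler scheme, $Q_s\to Q_G$ in $C^1([0,1]\times[-3,3])$, uniformly in $s$.

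\noindent(b) Between pulses the inequality $y\leq\zeta_1+\gamma$ persists if $\zeta_1<\zeta_2$. In this case, moreover, $y\leq\zeta_2-\gamma$ turns into $y\leq\zeta_1+\gamma$ after $J_1=O(N)$ steps without a pulse.

\noindent(c) If $c\in[-3,3]$ is fixed and $G(c)>0$, then the inequality $y>c$ passes from a free point to all later free points. Indeed, $P(s,0,c)>c$ and $Q_G(\lambda,c)\geq Q_G(0,c)>c$.

\medskip
\noindent By ergodicity, an inequality as in (c) holds at almost all free points or at almost none. Since $\mu$ is carried by the roots of $G$, it follows that
\be\label{lower}
y>\zeta_1-\gamma\quad\mbox{at free points.}
\ee
Since $\mu$ is not the point mass at $\zeta_3$, it also follows that
\be\label{upper}
y\leq\zeta_2+\gamma\quad\mbox{at free points, if }\zeta_2<\zeta_3.
\ee

If $G=G_0$, then by (\ref{lower}), (a) and Lemma \ref{pulse}, a pulse with $\lambda(s)$ close to $1$ gives $y(s+J)>\gamma$, contrary to (\ref{upper}). Hence $\mu$ is not a point mass. It is carried by $\{\zeta_1,\zeta_2\}$: this follows from (\ref{upper}) if $\zeta_2<\zeta_3$ and is obvious otherwise. So $\zeta_1<\zeta_2$ and $\mu(\{\zeta_1\})>0$.

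Call a point $s$ {\em low} if $y(s)\leq\zeta_1+\gamma$. The low safe points form a set of positive measure. We shall prove that
\be\label{claim}
\mbox{if $s$ is low and $s$, $s+k$ are safe, $k\geq0$, then $s+k$ is low.}
\ee
Then, by ergodicity, almost all safe points are low. So $\mu$ is the point mass at $\zeta_1$, and this contradiction proves the theorem.

\medskip
\noindent{\bf Step 3.} Let $\zeta_2=\zeta_3=:b$. Then $\zeta_1=-2b$ and $G'(0)=3b^2$. As $\mu$ has mean zero, it gives the weights $\frac13$ and $\frac23$ to $-2b$ and $b$, and its second moment is $2b^2$. Thus $3b^2=1-6b^2$, that is, $b=\frac13$ and $G=G_1$. By (a) and Lemma \ref{pulse}, a pulse starting at a low point ends with $y<\zeta_2-\gamma$. By (b), the orbit is low again $J+J_1<R_1$ steps after the start of the pulse. This proves (\ref{claim}) in the present case.

\medskip
\noindent{\bf Step 4.} It remains to consider $\zeta_1<\zeta_2<\zeta_3$. Now there is $c>0$ such that
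\be\label{hyp}
\begin{array}{ll}
\partial_\zeta P(s,0,\zeta)\leq1-c\eta&\mbox{ for }|\zeta-\zeta_1|\leq\gamma,\\
\partial_\zeta P(s,0,\zeta)\geq1+c\eta&\mbox{ for }|\zeta-\zeta_2|\leq\gamma.
\end{array}
\ee
We must exclude that a pulse leaves the orbit near the unstable root $\zeta_2$ for a very long time. The idea is that a slightly stronger pulse, with nearly the same past and future, would then violate (\ref{upper}). We prove by induction on $n\geq0$:

\medskip
\noindent$(C_n)$ \parbox[t]{125mm}{if $s_0$ is low, $s_0$ and $s_0+k$ are $n$-safe, and none of the points $s_0,\ldots,s_0+k$ lies in $I_n$, then $s_0+k$ is low.}

\medskip
\noindent Since $\bigcap_nI_n=\{0\}$, this implies (\ref{claim}). All constants below are independent of $n$.

Statement $(C_0)$ follows from (b). Let $n\geq1$ and assume $(C_{n-1})$. In an orbit segment as in $(C_n)$, the visits to $I_{n-1}$ are more than $R_n^2$ steps apart and more than $R_n$ steps away from the ends. Between these visits we can use $(C_{n-1})$. It is therefore enough to prove the following.

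\medskip
\noindent$(D_n)$ \parbox[t]{125mm}{Let $s\in I_{n-1}\setminus I_n$. If all $(n-1)$-safe points $s+j$ with $-R_n\leq j<0$ are low, then some $(n-1)$-safe point $s+j$ with $J\leq j\leq R_n$ is low.}

\medskip
Suppose that $(D_n)$ fails for some $s$. Choose $s^*\in I_{n+1}$ outside the discarded null set and put
$$
d_j:=y(s+j)-y(s^*+j),\qquad|j|\leq R_n.
$$
If $j\notin[0,J)$, then the arc $I_{n-1}+j$ misses the arcs $I_{n-1}+i$, $0\leq i<J$. So on this arc $\phi$ has Lipschitz constant at most $C/r_{n-2}$; for $n=1$ it vanishes there. By (\ref{radii}), (\ref{euler}) and Proposition \ref{aver} (iii), for such $j$,
\be\label{rec}
d_{j+1}=k_jd_j+\sigma_j,\qquad|k_j-1|\leq C\eta,\qquad|\sigma_j|\leq C4^{-R_n},
\ee
where $k_j$ is the mean value of $\partial_\zeta P(s+j,\phi(s+j),\cdot)$ between $y(s+j)$ and $y(s^*+j)$.

Call an index $j$ {\em good} if $j,\ldots,j+J_1$ all lie in $[-R_n,0)$ or all lie in $[J,R_n)$, and the points $s+j,\ldots,s+j+J_1$ are $(n-1)$-safe. For good $j$ both $s+j$ and $s^*+j$ are free, and $\phi$ vanishes at $s+j,\ldots,s+j+J_1$. For $n=1$ this follows from the disjointness of the arcs $I_0+j$, and for $n\geq2$ from $1$-safety and $|s-s^*|<r_0/2$. The visits to $I_{i-1}$ are more than $R_i^2$ steps apart, so the number of indices in $[-R_n,R_n]$ which are not good is at most
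\be\label{bad}
CN+\sum_{1\leq i<n}CR_i\Bigl(\frac{R_n}{R_i^2}+1\Bigr)\leq\frac{CR_n}N.
\ee

Let $j<0$ be good and $d_j>0$. Since $s+j$ is low, (\ref{lower}) shows that both $y(s+j)$ and $y(s^*+j)$ lie within $\gamma$ of $\zeta_1$. So $k_j\leq1-c\eta$ by (\ref{hyp}). From (\ref{rec}), (\ref{bad}) and $\eta R_n\geq N^n$ we get
$$
\max(d_0,0)\leq Ce^{-c\eta R_n/2}+C2^{-R_n}\leq2^{-n-6}.
$$
Next, $\lambda(s)\leq1-2^{-n}$ and $\lambda(s^*)\geq1-2^{-n-1}$. The formula in (a) holds on all of $I_0$, and $|Q_s-Q_{s^*}|\leq C2^{-R_n}$ by (\ref{radii}) and Proposition \ref{aver} (iii). Hence Lemma \ref{pulse} (i) gives
$$
d_J\leq2\max(d_0,0)-\tfrac12\cdot2^{-n-1}+C2^{-R_n}\leq-2^{-n-3}.
$$
Using (\ref{rec}) again, with $k_j\geq\frac12$, we obtain
\be\label{grow}
-d_j\geq2^{-n-4}\prod_{J\leq i<j}k_i\qquad\mbox{for }J\leq j\leq R_n.
\ee

Let $j\geq J$ be good. Then $y(s+j)>\zeta_2-\gamma$, for otherwise, by (b), $s+j+J_1$ would be a low $(n-1)$-safe point. Together with $d_j<0$ and (\ref{upper}), this shows that both $y(s+j)$ and $y(s^*+j)$ lie within $\gamma$ of $\zeta_2$. So $k_j\geq1+c\eta$. By (\ref{bad}) and (\ref{grow}),
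$$
|d_{R_n}|\geq2^{-n-4}e^{c\eta R_n/2}\geq2^{-n-4}e^{cN^n/2}.
$$
For small $\delta$ the right-hand side exceeds $2\|y\|_{L^\infty}$ for every $n\geq1$. This contradiction proves $(D_n)$, and hence $(C_n)$, (\ref{claim}) and the theorem. \hfill$\square$

\section{Consequences for the periodic problem}

Theorems \ref{exist} and \ref{main} combine into the following criterion.
\begin{Th}\label{iff}
For any $\alpha,\beta,l,T>0$ the following conditions are equivalent:\\
{\rm (i)} $(R_f)$ has a solution for every continuous $T$-periodic $f$;\\
{\rm (ii)} $(R_f)$ has a Lipschitz solution for every bounded measurable $T$-periodic $f$;\\
{\rm (iii)} $T/l$ is rational.
\end{Th}

\begin{Rem}{\em
(a) For the force of Theorem \ref{main}, $\Phi_T:E\to E$ is a Lipschitz map with a bounded absorbing set and without fixed points. Since $\beta>0$ may be arbitrarily small, the monotonicity in Prodi's theorem cannot be relaxed within the family $(R_f)$.

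(b) Replace $(\beta,f)$ with $(\nu\beta,\nu f)$, $\nu\in[0,1]$. By Proposition \ref{basic} (ii), the fixed points of all the corresponding translation operators lie in one ball. For $\nu=0$ the equation is unforced, the damping is strictly monotone and $0$ is the only fixed point. So no fixed point index with the existence and homotopy properties, and nonzero at $\nu=0$, can be defined for these operators. In this sense a restriction such as $k<\omega$ in \cite{CK} is unavoidable in a degree theory for damped hyperbolic equations.

(c) Theorem \ref{main} concerns solutions of period $T$ and a force which is only continuous. It says nothing about subharmonic solutions or about smooth forces.}
\end{Rem}

\begin{Ex}{\em
Consider an open-ended transmission line with a nonlinear series resistance $\rho$ and a distributed $T$-periodic source $f$:
$$
\left\{\begin{array}{l}
I_t+V_x+\rho(I)=f(t,x),\qquad V_t+I_x=0,\qquad0<x<l,\\
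I(t,0)=I(t,l)=0.
\end{array}\right.
$$
The charge $\int_0^lV\dd x$ is constant and can be made zero by adding a constant to $V$. Then $u:=-\int_0^xV$ satisfies $u_t=I$ and solves $(P_h)$ with $h=\rho(v)-f$. Let $\rho$ be any polynomial of odd degree $d\geq3$ with positive leading coefficient. If $T$ is commensurable with the transit time $l$, then, by Theorem \ref{exist}, every bounded source produces a bounded $T$-periodic regime, however large the negative slopes of $\rho$ are. If $T$ and $l$ are incommensurable and $\rho(I)=\alpha I^3-\beta I$ with $\alpha,\beta>0$, then, by Theorem \ref{main}, some continuous source produces no $T$-periodic regime of finite energy and finite dissipation, although the energy of every such regime stays bounded.}
\end{Ex}

\end{document}
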